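\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,mathtools,enumitem,booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks[2]
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\DD}{\mathbb D}
\newcommand{\EE}{\mathbb E}
\newcommand{\GG}{\mathbb G}
\newcommand{\OO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\sP}{\mathsf P}
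\newcommand{\sT}{\mathsf T}
\newcommand{\sL}{\mathsf L}
\newcommand{\pp}{\mathsf p}
\newcommand{\bbeta}{\boldsymbol\beta}
\newcommand{\vir}{\mathrm{vir}}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Res}{Res}
\setlist[enumerate]{label=\textup{(\alph*)},leftmargin=2.4em}

\title[Pole orders of descendent series]{Exact pole orders of descendent series for Quot schemes on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $S$ be a smooth connected projective complex surface. Anderson proved that
the descendent series of the Quot schemes of rank-zero quotients of
$\OO_S^{\oplus N}$ are rational functions of $q$. We give an effective form of
this theorem. For every $S$, every $N$, every curve class and every insertion,
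we bound the order of each pole and the degree of the rational function by
explicit intersection numbers. When $p_g(S)=h^1(\OO_S)=0$ and the curve class is
a large multiple of an ample class, we prove that the bounds for the poles away
from $q=0,1$ are attained, with explicit exceptions. This gives reduced
denominators on del Pezzo surfaces and the asymptotics of the invariants. We
also bound the pole order and the degree of the $K$-theoretic series. The proofs
rest on a finite formula of Vafa--Intriligator type that holds on every surface.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{The effectivity problem}
Fix a smooth connected projective surface $S$ over $\C$ with canonical class
$K$, an integer $N\geq1$, and an effective class $\beta\in H^2(S,\Z)$. Write
$\Quot_n$ for the scheme of quotients $\OO_S^{\oplus N}\twoheadrightarrow Q$
with $\rk Q=0$, $c_1(Q)=\beta$ and $\chi(Q)=n$. It has a virtual class of
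dimension $Nn+\beta^2$ \cite{OP}. For $\alpha\in K^0(S)$ put
$\alpha^{[n]}=R\pi_*(\mathcal Q\otimes\alpha)$, where $\mathcal Q$ is the
universal quotient and $\pi$ is the projection along $S$. Given
$\alpha_1,\ldots,\alpha_\ell\in K^0(S)$ and integers $d_1,\ldots,d_\ell\geq0$
with sum $D$, consider
\begin{equation}\label{eq:Z}
 Z(q)=\sum_{n\in\Z}q^n\int_{[\Quot_n]^{\vir}}
 c(T^{\vir})\prod_{a=1}^{\ell}\ch_{d_a}(\alpha_a^{[n]}).
\end{equation}
Johnson, Oprea and Pandharipande \cite{JOP} conjectured that $Z$ is rational.
After the special cases in \cite{OP,JOP,Lim,AJLOP}, the conjecture was proved by
Anderson \cite[Theorem~1.2]{A}. As noted in \cite[Remark~9.2]{A}, that proof is
not effective: it yields neither a denominator nor a bound on the degree.
Table~\ref{tab:known} lists earlier information on denominators.

\begin{table}[ht]
\centering\small
\begin{tabular}{@{}lll@{}}
\toprule
case & result & reference\\
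\midrule
$\beta=0$ or $p_g(S)>0$ & explicit product formulas & \cite{OP,Lim,AJLOP}\\
$N=1$, $S$ simply connected & unspecified powers of $1-q$ and $1-2q$
 & \cite[Section~1.3]{JOP}\\
$K$-theory: $\beta=0$, or $N=1$ and $p_g>0$ & order at most $2D$ at $q=1$
 & \cite{Bojko}, \cite[Theorem~4]{AJLOP}\\
\bottomrule
\end{tabular}
\medskip
\caption{Earlier results on denominators.}\label{tab:known}
\end{table}

Call a decomposition $\bbeta=(\beta_1,\ldots,\beta_N)$ of $\beta$ into effective
classes (zero allowed) \emph{admissible} if each Hilbert scheme of divisors
$\Hilb_{\beta_i}(S)$ has nonzero virtual class in rational homology. Put
\[
 M_i=K-\beta_i,\qquad v_i=\tfrac12\beta_i(\beta_i-K),\qquad v=v_1+\cdots+v_N .
\]
The number $v_i$ is the virtual dimension of $\Hilb_{\beta_i}(S)$. There are
finitely many admissible decompositions. If there are none, all the series
considered here vanish. Otherwise we take maxima over them and define
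\[
 \mathsf a=\max(-2KM_1),\qquad
 \mathsf b=\max(NKM_1+v+v_1),\qquad
 \mathsf c=\max(v+v_1+v_2-M_1M_2),
\]
with $\mathsf c=0$ for $N=1$. If $t_1,\ldots,t_N$ are the $N$th roots of $q$, let
\[
 \Delta_N(q)=\prod_{i\neq j}(1-2t_i+t_it_j)\in\Z[q].
\]
This polynomial has degree $2N-2$; for example $\Delta_2=1-6q+q^2$. By the
degree of a rational function we mean its order of pole at $q=\infty$.

\begin{theorem}[Orders and degree]\label{thm:bounds}
For all $S$, $N$, $\beta$ and all insertions there is a Laurent polynomial
$P\in\Q[q^{\pm1}]$ such that
\[
 Z(q)=\frac{P(q)}{(1-q)^{\mathsf a+D+\ell}\,(1-2^Nq)^{\mathsf b+\ell}\,
 \Delta_N(q)^{\mathsf c+\ell}},
 \qquad\text{and}\qquad
 \deg Z\leq\frac{(\beta-NK)^2}{N}-K\beta .
\]
\end{theorem}

The exponents may be negative, in which case the theorem prescribes zeros.
Since the virtual dimension is $Nn+\beta^2$, the whole series is determined by
its coefficients of $q^n$ with
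\[
 -\frac{\beta^2}{N}\leq n\leq\frac{(\beta-NK)^2}{N}-K\beta
 +\mathsf a+\mathsf b+2(N-1)\mathsf c+D+2N\ell .
\]
For $\beta=0$ and $\ell=0$ this range is $\{0\}$. The theorem then forces $P=1$,
which is the formula
\[
 Z=\Bigl(\frac{(1-q)^2\Delta_N(q)}{(1-2^Nq)^{N}}\Bigr)^{K^2}
\]
of \cite[Theorem~18]{OP}. So all four bounds are attained for $\beta=0$. Our
second theorem concerns the opposite situation, in which the divisors move in
large families.

\begin{theorem}[Exact orders]\label{thm:exact}
Assume that $p_g(S)=h^1(\OO_S)=0$ and that $K$ is not numerically trivial. Let
$H$ be ample. There is $d_0=d_0(S,H,N)$ such that the following holds for
$\beta=dH$ with $d\geq d_0$, and for all insertions with $\rk\alpha_a\neq0$ for
every $a$.
\begin{enumerate}
\item We have $\mathsf b=(\beta-K)(\beta-NK)$, and $Z$ has a pole of order
exactly $\mathsf b+\ell$ at $q=2^{-N}$.
\item For $N\geq2$ we have $\mathsf c=\beta^2-K^2$, and $Z$ has a pole of order
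exactly $\mathsf c+\ell$ at every simple root of $\Delta_N$, unless $K^2=1$ and
$H$ is numerically proportional to $K$. In that case the order is smaller.
\end{enumerate}
\end{theorem}

All roots of $\Delta_N$ are simple if $12\nmid N$ (Lemma~\ref{lem:roots}).

\begin{corollary}\label{cor:consequences}
Keep the hypotheses of Theorem~\ref{thm:exact}, and exclude the exceptional case
of part \textup{(b)}.
\begin{enumerate}
\item If $S$ is a del Pezzo surface, $12\nmid N$ and $D+\ell\leq2K^2$, then up
to a power of $q$ the reduced denominator of $Z$ is
\[
 (1-2^Nq)^{(\beta-K)(\beta-NK)+\ell}\,\Delta_N(q)^{\beta^2-K^2+\ell}.
\]
\item If $N$ is even, the coefficient of $q^n$ in $Z$ is asymptotic to
$C\,n^{\beta^2-K^2+\ell-1}(1+\sqrt2)^{Nn}$ with $C\neq0$.
\end{enumerate}
\end{corollary}

For example, the series of virtual Euler characteristics for $\PP^2$ in large
degree $d$ has reduced denominator
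$(1-2^Nq)^{(d+3)(d+3N)}\Delta_N^{d^2-9}$, up to a power of $q$, if $12\nmid N$.

The method also applies to the $K$-theoretic series, for which the orders of
the poles were asked for in \cite[Section~1.3]{AJLOP}.

\begin{theorem}[$K$-theory]\label{thm:K}
Put $\mathsf k=\max(\beta M_1+v+v_1)+2D$ and
\[
 Z^K(q)=\sum_nq^n\chi^{\vir}\bigl(\Quot_n,\
 \wedge^{d_1}\alpha_1^{[n]}\otimes\cdots\otimes
 \wedge^{d_\ell}\alpha_\ell^{[n]}\bigr).
\]
For all $S$, $N$ and $\beta$, the product $(1-q)^{\mathsf k}Z^K$ is a Laurent
polynomial and $\deg Z^K\leq-K\beta$. Hence for $n>-K\beta$ the coefficient of
$q^n$ is a polynomial in $n$ of degree less than $\mathsf k$.
\end{theorem}

For $N=1$ one has $\mathsf k=2D$, so the order bound of
\cite[Theorem~4]{AJLOP} holds for every surface and every curve class.

\begin{remark}[What is not determined]
For large $\beta$ we do not determine the exact order at $q=1$, at multiple
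roots of $\Delta_N$, or on irregular surfaces with $p_g=0$. In these cases we
prove only the upper bounds. The bound on the degree is not always attained; see
Section~\ref{sec:checks}.
\end{remark}

\subsection{Where the difficulty lies}
Torus localization expresses $Z$ through integrals over Hilbert schemes of
points and of divisors. If all $v_i$ vanish, as they do for $p_g>0$, each
decomposition contributes an explicit product. For $p_g=0$ that product is
multiplied by an integral over a space of divisors, which creates further poles.
For $N=1$ and a ruling $\beta$ of $\PP^1\times\PP^1$, for instance,
\begin{equation}\label{eq:ruling}
 Z=\frac{q\,(1-q)^{22}}{(1-2q)^{10}}
 \Bigl(22+\frac{60\,q}{(1-q)^2}-\frac{20\,(1-q)^2}{(1-2q)^2}\Bigr).
\end{equation}
The bracket is the integral over $|\beta|=\PP^1$, and it raises the order at
$q=1/2$ by two. We must bound this effect in every dimension, and then compute
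the most singular term well enough to see that it is nonzero.

\subsection{Strategy of the proof}
From \cite{Lim,A} we take only the localization set-up of
Section~\ref{sec:localization}. Rationality is not assumed.

\smallskip\noindent
\textbf{Step 1: a recursion in rank one (Section~\ref{sec:rank-one}).}
The two projections of the nested Hilbert scheme give a relation between
descendent integrals. It implies that suitably centered descendents integrate to
zero once their weight exceeds twice the dimension of the space of divisors.

\smallskip\noindent
\textbf{Step 2: a finite formula (Section~\ref{sec:formula}).}
We expand the integrand at the roots of the equation that already governs the
formulas of \cite{OP,Lim,AJLOP,A}. By Step~1 the expansion terminates.

\smallskip\noindent
\textbf{Step 3: counting weights (Section~\ref{sec:bounds}).}
Comparing the weight of each term with the order of its coefficient proves
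Theorems~\ref{thm:bounds} and~\ref{thm:K}.

\smallskip\noindent
\textbf{Step 4: leading coefficients (Section~\ref{sec:exact}).}
The most singular term is a value of a Krawtchouk polynomial. We show that this
value is nonzero.

\smallskip
The relation in Step~1 is a version, for projective surfaces, of Nekrasov's
Dyson--Schwinger equations \cite{Nek}. Its use is modeled on the analysis of
discrete $\beta$-ensembles in \cite{BGG}, and Step~2 is modeled on the expansion
of matrix integrals at critical points, as in \cite{DV}. No result of these
three papers is needed.

\subsection{Notation}
Cohomology has rational coefficients, and $\int_S$ is pushforward along $S$. For
a class $A=\sum_kA_k$ with $A_k\in H^{2k}$ we write $A(s)=\sum_kA_ks^k$. The
Todd class $\td$ of $S$ satisfies
\begin{equation}\label{eq:todd}
 \td(s)+Ks=\td(-s)=e^{Ks}\td(s).
\end{equation}
We put $\chi(E,F)=R\pi_*R\mathcal Hom(E,F)$. The symbol $\Res$ denotes the
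coefficient of $\zeta^{-1}$ in an expansion at $\zeta=\infty$.

\section{Localization}\label{sec:localization}

We treat two cases together. In each, a multiplicative class $g(T^{\vir})$ is
integrated against a product $\tau$ of insertions.
\begin{itemize}[leftmargin=3em]
\item[(H)] $g(x)=1+x$, and an insertion is the coefficient of $s^{d_a}$ in
$\ch(\alpha_a^{[n]})(s)$.
\item[(K)] $g(x)=x/(1-e^{-x})$, and an insertion is the value of
$\ch(\alpha^{[n]})(s)$ at an integer $s=j\geq1$.
\end{itemize}
Case (H) is \eqref{eq:Z}. The insertions in (K) are Chern characters of Adams
operations. By virtual Riemann--Roch \cite{FG} and Newton's identities, $Z^K$ is
a rational linear combination of series of type (K) whose integers $j$ add up to
$D$. In both cases put $\phi(x)=g(x)/x$.

Let $\C^*$ act on the $i$th summand of $\OO_S^{\oplus N}$ with weight $i$. Let
$z$ be the equivariant parameter and put $w_i=iz$. Since $\Quot_n$ is proper,
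the equivariant series $\cJ(q,z)$ lies in $\Q[[z]]((q))$, and its value at $z=0$
is the nonequivariant series.

We use the following description of the fixed loci, due to Lim
\cite[Section~2]{Lim} and based on \cite{GT}; see also
\cite[Proposition~4.1 and Lemma~4.2]{A}. The fixed loci are the products
$\prod_iS^{[m_i]}\times\Hilb_{\beta_i}(S)$ with $n=\sum_im_i-v-K\beta$. Let
$\cZ_i$ and $\mathcal D_i$ be the universal subschemes and divisors, and put
\[
 \cM_i=K_S(-\mathcal D_i),\qquad \rho_i=I_{\cZ_i}\otimes\cM_i-\OO .
\]
The virtual class of the fixed locus is the product of the classes
$e((\cM_i^{[m_i]})^\vee)\cap([S^{[m_i]}]\times[\Hilb_{\beta_i}(S)]^{\vir})$. The
$i$th summand of the kernel has class $\mathcal K_i=K_S^{-1}(1+\rho_i)$. The
virtual tangent complex is the sum of the classes
$W_{ij}=\chi(\mathcal K_i,\OO-\mathcal K_j)$, placed in weight $w_j-w_i$. As
$\chi(K_S)=\chi(\OO_S)$, we have
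\begin{equation}\label{eq:W}
 W_{ij}=-\chi(\OO,\rho_j)+\chi(\rho_i,K_S-\OO)-\chi(\rho_i,\rho_j).
\end{equation}
Put $\phi_{ii}=g$, and $\phi_{ij}=\phi$ for $i\neq j$. Then
$f_{ij}(x)=\phi_{ij}(x+w_j-w_i)$ is an invertible power series in $x$ over
$\Bbbk=\Q((z))$. Virtual localization \cite{GP} gives
\begin{equation}\label{eq:loc}
 \cJ=\sum_{\bbeta}q^{-K\beta-v}\sum_{m_1,\ldots,m_N\geq0}q^{\sum_im_i}
 \int\prod_ie\bigl((\cM_i^{[m_i]})^\vee\bigr)\prod_{i,j}f_{ij}(W_{ij})\ \tau ,
\end{equation}
with integration over
$\prod_i[S^{[m_i]}]\times[\Hilb_{\beta_i}(S)]^{\vir}$. Only admissible
decompositions contribute.

As in \cite[Lemma~4.5]{A}, we represent each $[\Hilb_{\beta_i}(S)]^{\vir}$ by a
cycle and resolve its components. By linearity we may then argue as if this
class were the fundamental class of a smooth connected projective variety $B_i$
of dimension $v_i$.

\section{Descendent integrals relative to a base}\label{sec:rank-one}

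In this section $B$ is a smooth connected projective variety of dimension $v$,
and $\cM$ is a line bundle on $S\times B$. We put $\mu=c_1(\cM)$, we write
$M\in H^2(S)$ for its restriction to a fiber, and we set $p=M(M+K)/2$.

\subsection{Centered descendents}
Let $\DD$ be the free supercommutative $H^*(B)$-algebra on symbols
$\int_S\gamma P_r$, $r\geq1$, which are linear in $\gamma\in H^*(S)$ and have
the parity of $\gamma$. These symbols are the K\"unneth components of even
elements $P_r\in H^*(S)\otimes\DD$. Put $P_0=\mu$ and
\[
 \sP(s)=\sum_{r\geq0}P_r\frac{s^r}{r!},\qquad
 \omega(\zeta)=\sum_{r\geq0}\frac{P_r}{\zeta^{r+1}},\qquad
 \pp_1=\int_SP_1,\qquad \pp_2=\frac12\int_SP_2 .
\]

We use two gradings, \emph{weight} and \emph{order}. A class in
$H^k(S\times B)$ has weight $k$ and order $0$. The element $P_r$ has weight
$r+2$ and order $r$. The variable $\zeta$ has weight $1$ and order $1$. The
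\emph{degree} is half the sum of weight and order. Thus for $\gamma\in H^k(S)$
the generator $\int_S\gamma P_r$ has weight $r+k-2$. The only generator of
negative weight is $\pp_1$, of weight $-1$, and all other generators have
positive degree. The generator $\pp_2$ has weight $0$.

Define an $H^*(B)$-linear derivation $\sL$ of $\DD$ and a homomorphism of
$H^*(B)$-algebras $\sT:\DD\to H^*(S)\otimes\DD[\zeta]$ by
\begin{equation}\label{eq:LT}
 \sL\sP(s)=s\,\sP(s),\qquad
 \sT\int_S\gamma\,\sP(s)=\int_S\gamma\,\sP(s)-\gamma\,\frac{s\,e^{\zeta s}}{\td(s)} .
\end{equation}
The operator $\sL$ lowers weight and order by one. We have
$\sT=1+\sT_1+\sT_2+\cdots$, where $\sT_j$ raises weight by $j$ and lowers order
by $j$. The map $\sT_1$ is the derivation
$\int_S\gamma P_r\mapsto-r\gamma\zeta^{r-1}$.

Let $u$ be a variable of degree one. The rule
\[
 \sP(s)\longmapsto s^{-1}e^{-us}\ch(I_{\cZ}\otimes\cM-\OO)(s)
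\]
defines a homomorphism $\DD\to H^*(S^{[m]}\times B)[u]$, written
$F\mapsto F^{(m)}$. For example $\pp_1^{(m)}=M^2/2-m$. With
$e_m=e((\cM^{[m]})^\vee)$ put
\begin{equation}\label{eq:bracket}
 \langle F\rangle=\sum_{m\geq0}u^m\int_{S^{[m]}}e_m\,F^{(m)}\ \in H^*(B)[u].
\end{equation}
Each summand has the same degree as $F$, so the sum is finite. The same variable
$u$ serves as the center of the descendents and as the counting parameter. All
functionals on $\DD$ are extended $H^*(S)$-linearly.

\begin{lemma}[Loop equation]\label{lem:loop}
For $F\in\DD$ and $f\in H^*(S)[\zeta]$,
\begin{equation}\label{eq:loop-u}
 \Bigl\langle\Res f(\zeta)\Bigl((u+\zeta+K)\,e^{-\omega(\zeta+K)}F
 +u\,e^{\omega(\zeta)}\,\sT F\Bigr)\Bigr\rangle=0 .
\end{equation}
\end{lemma}
\begin{proof}
Let $\Xi$ be the nested Hilbert scheme of ideals $I'\subset I$ of colengths
$m+1$ and $m$. Let $\mathcal L$ be the line bundle with fiber $I/I'$, and let
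$p_-:\Xi\to S\times S^{[m]}$ and $p_+:\Xi\to S\times S^{[m+1]}$ be the
projections. Choose locally free resolutions $\mathcal W\hookrightarrow\mathcal V$
and $\mathcal W'\hookrightarrow\mathcal V'$ of the two universal ideals. By
\cite[Propositions~6.5 and~6.6]{MN}, with projective bundles of quotients:
\begin{itemize}[leftmargin=1.6em]
\item $\Xi$ is the zero scheme of a regular section of $\mathcal W^\vee(1)$ on
$\PP(\mathcal V)$, and $\mathcal L=\OO(1)$;
\item $\Xi$ is the zero scheme of a regular section of
$\mathcal V'\otimes K_S^{-1}(1)$ on $\PP(\mathcal W'^\vee\otimes K_S)$, and
$\mathcal L=\OO(-1)$.
\end{itemize}
Take products with $B$, and put $x=c_1(\mathcal L)+\mu$ and
$Y(w)=\sum_k(-1)^kc_k(I_{\cZ}\otimes\cM)\,w^{1-k}$. For a polynomial $\varphi$,
the projective bundle formula gives
\[
 p_{-*}\varphi(x)=[w^{-1}]\,\frac{\varphi(w)}{Y(w)},\qquad
 p_{+*}\varphi(x)=[w^{-1}]\,\varphi(w)\,Y(w+K).
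\]
By the splitting principle, $Y(u+\zeta)$ is the image of
$(u+\zeta)e^{-\omega(\zeta)}$.

On $\Xi\times B$ we have $e_{m+1}=-x\,e_m$. The two universal ideals differ by
$\mathcal L$ times the pullback of $\OO_\Delta$, where $\Delta\subset S\times S$
is the diagonal. Since $\ch(\OO_\Delta)(s)=s^2[\Delta]/\td(s)$, it follows that
$F^{(m+1)}=(\sT F)^{(m)}|_{\zeta=x-u}$. Now push
$u^{m+1}f(x-u)\,e_{m+1}F^{(m+1)}$ forward to $S\times B$, once through $p_+$ and
once through $p_-$, and sum over $m\geq0$. This gives \eqref{eq:loop-u}. The
term of length zero, which is missing on the side of $p_+$, vanishes because $Y$
is a polynomial on $S^{[0]}$.
\end{proof}

\begin{lemma}[Vanishing]\label{lem:vanishing}
If $F\in\DD$ has weight $k$, then $\langle F\rangle\in H^{\geq k}(B)[u]$. In
particular $\langle F\rangle=0$ for $k>2v$.
\end{lemma}
\begin{proof}
We use induction on the order. In order zero $F\in H^*(B)$, and
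$\langle F\rangle=F$ because $\langle1\rangle=1$ by degree. A monomial of
positive order is a K\"unneth component of a product $P_{r+1}F$.

Expand the large parenthesis in \eqref{eq:loop-u}, and take $f=\zeta^r$. Terms
without a factor $\omega$ have no residue. The series $\omega$ has weight $1$
and order $-1$, and each of $K\partial_\zeta$ and $\sT_j$ raises weight and
lowers order. The terms $-u\omega F$ and $u\omega F$ cancel. Every other term
containing $\omega$ raises the weight of $F$ by at least two, and all of them
except $-\zeta\omega F$ lower its order. The exceptional term has residue
$-P_{r+1}F$. So $\langle P_{r+1}F\rangle$ is a combination of brackets of
elements of smaller order and at least the same weight.
\end{proof}

From now on we allow infinite sums in which the weights tend to infinity. By
Lemma~\ref{lem:vanishing}, the bracket and the loop equation extend to such sums
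and to power series $f$.

\subsection{Removing the center}
Define $A_k\in\DD$ and $\cA_u$ by
\[
 \sum_{k\geq0}A_ks^k=-s^{-1}\int_S\td(-s)\sP(s),\qquad
 \cA_u=\sum_{k\geq1}A_k\,\partial_u^k\log u=\cA_u^+-\frac{\pp_2}{u}.
\]
All terms of $\cA_u^+$ have positive weight. Let $\sigma$ be a variable of
degree one.

\begin{proposition}\label{prop:E}
There is a unique $H^*(B)$-linear map
$\EE_\sigma:\DD\to H^*(B)[\sigma^{\pm1}]$ with the following properties.
\begin{enumerate}
\item It preserves degree and maps elements of weight $k$ into
$H^{\geq k}(B)[\sigma^{\pm1}]$.
\item For $F\in\DD$ and $f\in H^*(S)[[\zeta]]$,
\[
 \EE_\sigma\Bigl[\Res f(\zeta)\Bigl(e^{-\omega(\zeta+K)}F
 +e^{\omega(\zeta)-(\zeta+K/2)/\sigma}\,\sT F\Bigr)\Bigr]=0 .
\]
\item $\EE_\sigma[1]=\exp\sum_{j\geq1}h_j/(j\sigma)$, where $h_j$ is the
component of $\EE_\sigma[\pp_2]/\EE_\sigma[1]$ in $H^{2j}(B)$.
\end{enumerate}
It satisfies
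\begin{equation}\label{eq:string}
 \EE_\sigma[\pp_1F]=-\sigma\,\EE_\sigma[\sL F].
\end{equation}
If $\theta$ is a formal variable and $1/\sigma=1/u-\theta$, then in
$H^*(B)[u^{\pm1}][[\theta]]$
\begin{equation}\label{eq:compare}
 \bigl\langle F\exp(\cA_u^+-\theta\pp_2)\bigr\rangle=(u/\sigma)^p\,\EE_\sigma[F].
\end{equation}
\end{proposition}
\begin{proof}
\emph{Step 1: the recursion.} In (b) the terms $-\omega F$ and $\omega F$
cancel. The remaining terms of lowest weight that contain $\omega$ are
\begin{equation}\label{eq:lowest}
 \bigl(\omega^2-K\omega'-\zeta\omega/\sigma\bigr)F+\omega\,\sT_1F .
\end{equation}
For $f=\zeta^r$, equation (b) therefore expresses the value on $P_{r+1}F$
through values on elements of larger weight, or of equal weight and smaller
order. For a functional that kills weights above $2v$, this recursion
terminates. Hence any $H^*(B)$-linear functional $E$ of this kind satisfying
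(b), with coefficients in any $\Q[\sigma^{\pm1}]$-algebra, has the form
\begin{equation}\label{eq:N}
 E[F]=E[1]\,\cN[F],\qquad\cN[F]\in H^*(B)[\sigma^{\pm1}],
\end{equation}
where $\cN[F]$ is computed by the recursion. This proves uniqueness.

\emph{Step 2: a solution.} Let $E[F]$ be the left side of \eqref{eq:compare}.
The exponent there equals $\cA_u+\pp_2/\sigma$. The functional $E$ preserves
degree if $\deg\theta=-1$, and it satisfies the weight condition in (a) by
Lemma~\ref{lem:vanishing}. From \eqref{eq:LT} and \eqref{eq:todd},
\[
 \sT\cA_u=\cA_u+\log\Bigl(1+\frac{\zeta+K}{u}\Bigr),\qquad
 \sT\pp_2=\pp_2-\zeta-\frac K2 .
\]
Apply \eqref{eq:loop-u} to $F\exp(\cA_u+\pp_2/\sigma)$ and to the test function
$f/(u+\zeta+K)$. The result is (b) for $E$. So \eqref{eq:N} holds. The element
$E[1]$ is invertible, since its component in $H^0(B)$ is $1+O(\theta)$.

\emph{Step 3: normalization.} We use $u$ and $\sigma$ as independent variables.
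In terms of $(u,\theta)$, the commuting derivations $\partial_u$ and
$\partial_\sigma$ are $\partial_u|_\theta-u^{-2}\partial_\theta$ and
$\sigma^{-2}\partial_\theta$. For $F\in\DD$, differentiating \eqref{eq:bracket}
gives
\[
 u\partial_u\langle F\rangle=\langle(M^2/2-\pp_1-u\sL)F\rangle .
\]
Also $\sL\pp_2=\pp_1$ and $\sL A_k=A_{k-1}$, so that
$u(\partial_u-\sL)\cA_u=-A_0=\pp_1+KM/2$. Combining these, the functional
$\EE=(\sigma/u)^pE$ satisfies
\begin{equation}\label{eq:derivatives}
 \partial_u\EE[F]=-\EE[\sL F+\pp_1F/\sigma],\qquad
 \partial_\sigma\EE[F]=\EE[(p/\sigma-\pp_2/\sigma^2)F].
\end{equation}
Put $\Lambda=\log\EE[1]$. Then $\partial_u\Lambda=-\cN[\pp_1]/\sigma$, and
$\partial_\sigma\Lambda=p/\sigma-\cN[\pp_2]/\sigma^2$ does not involve $u$. So
$\partial_u\Lambda$ does not involve $\sigma$. It is then an element of $H^*(B)$
of degree $-1$, hence zero.

Since $\Lambda$ has degree zero, its component $\Lambda_j$ in $H^{2j}(B)$ now
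satisfies $\sigma\partial_\sigma\Lambda_j=-j\Lambda_j$. For $j\geq1$ this gives
$\Lambda_j=h_j/(j\sigma)$. The component $\Lambda_0$ is constant, and it
vanishes at $\theta=0$. Thus $\EE$ is independent of $u$ and satisfies (a)--(c)
and \eqref{eq:compare}. The first equation in \eqref{eq:derivatives} becomes
\eqref{eq:string}.
\end{proof}

\section{A finite formula}\label{sec:formula}

Fix $\bbeta$. We apply Section~\ref{sec:rank-one} to each pair $(B_i,\cM_i)$,
add an index $i$ to the notation, and work in $\DD_1\otimes\cdots\otimes\DD_N$.
Let $x_1,\ldots,x_N$ be variables, and put
\[
 R(x)=\prod_j\phi(x-w_j),\qquad R^\vee(x)=\prod_j\phi(w_j-x),\qquad
 \sigma_i=-\frac{R(x_i)}{R'(x_i)},\qquad \EE=\bigotimes_i\EE_{\sigma_i}.
\]
For $C(s)=\sum_kC_ks^k$ and a function $f$, write
$\{C\mid f\}=\sum_{k\geq1}C_k^+(\log f)^{(k)}$, where $C_k^+$ is the part of
$C_k$ of positive total weight. Define
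\begin{equation}\label{eq:C}
 C_j=-s^{-1}\int_S\td(s)\sP_j(s),\qquad C_i^\vee=-\int_SK\sP_i(s),\qquad
 C_{ij}=\int_S\td(s)\sP_i(-s)\sP_j(s),
\end{equation}
and
\[
 \cS=\sum_i\{C_i\mid R\}(x_i)+\sum_i\{C_i^\vee\mid R^\vee\}(x_i)
 +\sum_{i,j}\{C_{ij}\mid\phi_{ij}\}(x_j-x_i).
\]
We regard $\tau$ as an element of the same algebra by replacing
$\ch(\alpha^{[n]})(s)$ with
\begin{equation}\label{eq:insertion}
 \sum_i\Bigl(e^{w_is}\chi(\alpha-\alpha K_S^{-1})
 -e^{x_is}s^{-1}\int_S\td(s)\ch(\alpha K_S^{-1})(s)\,\sP_i(s)\Bigr).
\end{equation}
Finally put
\begin{equation}\label{eq:Phi}
 \Phi_{\bbeta}=\prod_i\sigma_i^{-v_i-KM_i}\bigl(-R^\vee(x_i)\bigr)^{-KM_i}
 \prod_{i\neq j}\phi(x_j-x_i)^{M_iM_j}\cdot
 \int_{\prod_iB_i}\EE\bigl[\tau\,e^{\cS}\bigr].
\end{equation}
We call the product in front of the integral the \emph{prefactor}. Only the
finitely many terms of $\tau e^{\cS}$ of weight at most $2v$ contribute. So
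$\Phi_{\bbeta}$ is a rational function of the variables $X_i=x_i$ in case (H),
and of $X_i=e^{-x_i}$ in case (K).

At $z=0$ we have $R=\phi^N$. In the coordinates $t_i=1/\phi(x_i)$ the
ingredients are then
\begin{equation}\label{eq:table}
\renewcommand{\arraystretch}{2}
\begin{array}{c|cccc}
 & X_i & \sigma_i & R^\vee(x_i) & \phi(x_j-x_i)\\ \hline
\textup{(H)} & \dfrac{t_i}{1-t_i} & \dfrac{t_i}{N(1-t_i)^2}
 & \Bigl(\dfrac{2t_i-1}{t_i}\Bigr)^N & \dfrac{1-2t_i+t_it_j}{t_j-t_i}\\
\textup{(K)} & 1-t_i & \dfrac{t_i}{N(1-t_i)}
 & \Bigl(\dfrac{t_i-1}{t_i}\Bigr)^N & \dfrac{1-t_i}{t_j-t_i}
\end{array}
\end{equation}

\begin{theorem}[Finite formula]\label{thm:formula}
In both cases $\cJ=q^{-K\beta}\sum_{\bbeta}\Phi_{\bbeta}$, evaluated at the $N$
roots of $qR(x)=1$. The nonequivariant series is given by the same expression
with $z=0$ and with $t_1,\ldots,t_N$ the $N$th roots of $q$.
\end{theorem}
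\begin{proof}
\emph{Step 1: expansion at the roots.} The series
$\prod_if_{ij}(u)=uR(w_j+u)$ is a unit of $\Bbbk[[u]]$. Hence there is a unique
nonzero $u_j\in q\Bbbk[[q]]$ with $qR(w_j+u_j)=1$. The elements $x_j=w_j+u_j$
are the $N$ roots. We use $u_j$ as the center for the $j$th factor.

By Grothendieck--Riemann--Roch and \eqref{eq:todd}, the three terms of
\eqref{eq:W} have Chern characters
\[
 e^{u_js}C_j(s),\qquad e^{-u_is}C_i^\vee(-s),\qquad e^{(u_j-u_i)s}C_{ij}(s),
\]
and ranks $m_j-v_j$, $-KM_i$ and $M_iM_j$. In the same way, the equivariant
Chern character of $\alpha^{[n]}$ is the image of \eqref{eq:insertion}. If
$\ch(W)(s)=e^{us}\sum_kc_ks^k$ with $u\in q\Bbbk[[q]]$, and $f$ is an invertible
power series, then Taylor's formula and the splitting principle give
\[
 f(W)=f(u)^{\rk W}\exp\sum_{k\geq1}c_k(\log f)^{(k)}(u).
\]
Apply this to every factor in \eqref{eq:loc}, using also
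$\prod_jf_{ij}(-u)=-uR^\vee(w_i+u)$. The factors $f(u)^{\rk W}$ multiply to
\begin{equation}\label{eq:scalars}
 \prod_i(u_i/q)^{m_i-v_i}\bigl(-u_iR^\vee(x_i)\bigr)^{-KM_i}
 \prod_{i\neq j}\phi(x_j-x_i)^{M_iM_j}.
\end{equation}
The exponents add up to
\[
 \cS+\sum_i\cA^+_{u_i}-\sum_i\theta_i\pp_{i,2},\qquad
 \theta_i=\frac1{u_i}-\frac1{\sigma_i}\in\Bbbk[[q]].
\]
Here $\cA_{u_i}^+$ comes from the factors $u$ in $uR$ and $-uR^\vee$, because
$C_i+C_i^\vee=-s^{-1}\int_S\td(-s)\sP_i(s)$.

\emph{Step 2: summation.} The total exponent and $\tau$ have coefficients in
$\Bbbk[[q]]$, and the expanded integrand has finitely many monomials of each
degree. The factor $\prod_iq^{m_i}$ in \eqref{eq:loc} combines with
\eqref{eq:scalars} to give $\prod_iu_i^{m_i}$. With this factor, the integral of
a monomial $F_1\cdots F_N$ is a rational multiple of
$\prod_iu_i^{\deg F_i-v_i}$, and it vanishes unless $m_i\leq\deg F_i-v_i$ for
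all $i$. So the sums converge $q$-adically and may be interchanged.

The sums over the $m_i$ are the brackets \eqref{eq:bracket}, which we evaluate
by \eqref{eq:compare}. Substituting $\theta_i$ and $u_i$ there is legitimate: by
homogeneity each component is a power of $u$ times a series in $\theta u$. We
obtain $\EE[\tau e^{\cS}]\prod_i(u_i/\sigma_i)^{p_i}$ with $p_i=v_i+KM_i$. The
remaining powers of $u_i$ in \eqref{eq:scalars} cancel against $u_i^{p_i}$, and
the remaining power of $q$ is $q^{-K\beta}$. This proves the first assertion.

\emph{Step 3: the nonequivariant limit.} The sum
$\Phi=\sum_{\bbeta}\Phi_{\bbeta}$ is symmetric in the $X_i$. Write it as
$\Phi'/\Phi''$ with symmetric polynomials $\Phi',\Phi''$ over $\Q[[z]]$. We may
take for $\Phi''$ a product of the $X_i$ and of numerators and denominators of
the functions $\sigma_i$, $\phi(\pm(x_i-w_j))$ and $\phi(x_j-x_i)$. The equation
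$qR=1$ is a polynomial equation of degree $N$ in $X$ whose leading coefficient
is a unit of $\Q[[z,q]]$. Hence the values of $\Phi'$ and $\Phi''$ at the roots
lie in $\Q[[z,q]]$, and they specialize at $z=0$ to the values at the roots of
$t^N=q$. By \eqref{eq:table} the specialization of $\Phi''$ is nonzero. Now set
$z=0$ in $\Phi''\cJ=q^{-K\beta}\Phi'$.
\end{proof}

In case (H) the symmetry of $\Phi$ also shows that $\cJ\in\Q(q,z)$. In \cite{A}
this series is shown to be algebraic.

\section{Proof of the bounds}\label{sec:bounds}

From now on $z=0$. A \emph{term} is a product $fF_1\cdots F_N$ of a scalar
function $f$ and monomials $F_i\in\DD_i$. We write $k_i$ and $r_i$ for the
weight and the order of $F_i$, and we put $k=\sum_ik_i$.

\begin{lemma}[Weight estimate]\label{lem:estimate}
Let $\nu$ be a discrete valuation on the field of scalars, trivial on constants.
Choose numbers $\epsilon_i\geq\nu(\sigma_i)$, and for a term $G=fF_1\cdots F_N$
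put
\[
 \|G\|=\nu(f)+\tfrac12\sum_i\bigl(\nu(\sigma_i)r_i+\epsilon_ik_i\bigr).
\]
Then $\nu\bigl(\int\EE[G]\bigr)\geq\|G\|-\sum_i\epsilon_iv_i$. If
$\epsilon_i>\nu(\sigma_i)$, equality requires $k_i=2v_i$.
\end{lemma}
\begin{proof}
By Proposition~\ref{prop:E}(a), the integral is a constant multiple of
$f\prod_i\sigma_i^{(r_i+k_i)/2-v_i}$, and it vanishes unless $k_i\leq2v_i$ for
all $i$. If it is nonzero, the two sides differ by
$\sum_i(\epsilon_i-\nu(\sigma_i))(v_i-k_i/2)$.
\end{proof}

The function $\|\cdot\|$ is additive on products. For a sum we let it denote the
minimum over the terms. If $\|\cS\|\geq0$, then
\begin{equation}\label{eq:estimate}
 \nu\Bigl(\int\EE[Ge^{\cS}]\Bigr)\geq\|G\|-\sum_i\epsilon_iv_i .
\end{equation}
With $\td_l\in H^{2l}(S)$, the summands of $\cS$ are constant multiples of
\[
\begin{array}{lll}
\textup{(I)} & (\log R)^{(l+r-1)}(x_i)\int_S\td_lP_{i,r}, & k=2l+r-2>0,\\[3pt]
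\textup{(II)} & (\log R^\vee)^{(r)}(x_i)\int_SKP_{i,r}, & k=r>0,\\[3pt]
\textup{(III)} & (\log\phi_{ij})^{(l+r+r')}(x_j-x_i)\int_S\td_lP_{i,r}P_{j,r'},
 & k=2l+r+r'>0.
\end{array}
\]
In each type, the number of derivatives equals the degree. In the K\"unneth
expansion of (III) with $i\neq j$ we have $k_i,k_j\geq-1$ and $k_i+k_j\geq1$.
Consequently, for every term of $\cS$,
\begin{equation}\label{eq:positive}
 \sum_i\epsilon_ik_i\geq0\qquad\text{whenever all }\epsilon_i\in\{1,2\}.
\end{equation}

\begin{proposition}\label{prop:divisors}
In case \textup{(H)}, regard $\Phi_{\bbeta}$ as a rational function of
independent variables $t_1,\ldots,t_N$. It is regular outside the divisors
$t_i\in\{0,1,\frac12\}$, $t_i=t_j$ and $1-2t_i+t_it_j=0$ $(i\neq j)$. Its order
of pole is at most
\begin{enumerate}
\item $NKM_1+v+v_1+\ell$ along $t_1=\frac12$;
\item $v+v_1+v_2-M_1M_2+\ell$ along $1-2t_1+t_1t_2=0$;
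\item $-2KM_1+D+\ell$ along $t_1=1$.
\end{enumerate}
\end{proposition}
\begin{proof}
The first statement follows from \eqref{eq:table}. In each part let $\nu$ be the
order of vanishing along the divisor.

(a) Here $\nu(\sigma_i)=0$. Take $\epsilon_1=2$, and $\epsilon_i=1$ for $i>1$.
The only singular coefficients occur in type (II) with $i=1$, where
$\nu(f)=-r=-k_1$. With \eqref{eq:positive} this gives $\|\cS\|\geq0$. Each
insertion has $\|\cdot\|\geq-1$, and the prefactor has valuation $-NKM_1$. Apply
\eqref{eq:estimate}.

(b) Take $\epsilon_1=\epsilon_2=2$, and $\epsilon_i=1$ for $i>2$. The only
singular coefficients occur in type (III) with $(i,j)=(1,2)$, where
$\nu(f)\geq-(l+r+r')\geq-(k_1+k_2)$. The prefactor has valuation $M_1M_2$. We
conclude as in (a).

(c) Here $\nu(x_1)=-1$ and $\nu(\sigma_1)=-2$. Take $\epsilon_1=2$, and
$\epsilon_i=0$ for $i>1$. Put $|G|=\nu(f)-r_1$, so that $\|G\|=|G|+k_1$. For
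$m\geq1$, the $m$th derivatives of $\log R$ and $\log R^\vee$ at $x_1$, and of
$\log\phi$ at $\pm(x_1-x_j)$ with $j\neq1$, have valuation at least $m+1$. So
terms of types (I) and (II) have $|G|\geq0$ and $k_1\geq0$. Terms of type (III)
with exactly one index equal to $1$ have $|G|\geq1$ and $k_1\geq-1$. Terms
without the index $1$ have $\|G\|=|G|\geq0$. Terms of type (III) with $i=j=1$
have constant coefficients and $k_1\geq r_1$, and their sum is killed by
$\sL_1$, since $\sL(\sP(-s)\sP(s))=0$. Therefore
\[
 \|\cS\|\geq0,\qquad |\sL_1\cS|\geq1 .
\]

We claim that $\nu(\int\EE[Ge^{\cS}])\geq|G|-2v_1$ for every term $G$. If $G$ is
not divisible by $\pp_{1,1}=\int_SP_{1,1}$, then $k_1\geq0$ and
\eqref{eq:estimate} applies. If $G=\pp_{1,1}G'$, then by \eqref{eq:string} we
may replace $G$ with $-\sigma_1(\sL_1G'+G'\sL_1\cS)$. All new terms have
$|\cdot|\geq|G|$. Each has larger total weight than $G$, or equal weight and
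smaller order. Terms of weight above $2v$ contribute zero, so the claim follows
by induction.

By \eqref{eq:insertion} we have $|\tau|\geq-D-\ell$. The prefactor has valuation
$2v_1+2KM_1$. This proves (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounds}]
The set of admissible decompositions is invariant under permutations. By
Proposition~\ref{prop:divisors}, the function
\[
 \prod_i(1-t_i)^{\mathsf a+D+\ell}(1-2t_i)^{\mathsf b+\ell}
 \prod_{i\neq j}(1-2t_i+t_it_j)^{\mathsf c+\ell}\cdot\sum_{\bbeta}\Phi_{\bbeta}
\]
has poles only along $t_i=0$ and $t_i=t_j$. Substitute $t_i=\eta^it$, where
$\eta$ is a primitive $N$th root of unity and $t^N=q$. The result is a Laurent
polynomial in $t$. By Theorem~\ref{thm:formula} it equals
$q^{K\beta}Z\cdot(1-q)^{\mathsf a+D+\ell}(1-2^Nq)^{\mathsf b+\ell}
\Delta_N^{\mathsf c+\ell}\in\Q((q))$. This proves the first assertion.

For the degree, make the same substitution, and let $\nu$ be the order of
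vanishing at $t=\infty$. The functions $1+x_i$, $\sigma_i$ and $x_i-x_j$ have
valuation $1$, while $x_i$, $1-x_i$ and $1+x_i-x_j$ are units. Take all
$\epsilon_i=1$, so that $\|G\|=\nu(f)+\deg(F_1\cdots F_N)$. Each derivative
lowers the valuation by at most one. Hence $\|\cS\|\geq0$, and clearly
$\|\tau\|\geq0$. Using $2v_i+KM_i=M_i^2$ we get
\[
 \nu(\Phi_{\bbeta})\geq-\sum_i(v_i+KM_i)-\sum_{i\neq j}M_iM_j-v
 =-\Bigl(\sum_iM_i\Bigr)^2=-(\beta-NK)^2 .
\]
Since $\nu(q)=-N$, the bound follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:K}]
In case (K), $\Phi_{\bbeta}$ is regular outside $t_i\in\{0,1\}$ and $t_i=t_j$.
Along $t_1=1$ we have $\nu(\sigma_1)=-1$. Take all $\epsilon_i=1$, so that
$\|G\|=\nu(f)+(k-r_1)/2$. Since $\partial_{x_1}=(1-t_1)\partial_{t_1}$, all
coefficients of $\cS$ are regular along this divisor, and those of type (I) with
$i=1$ vanish there. These last terms have $k\geq r_1-2$, and all others have
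$k\geq r_1$. So $\|\cS\|\geq0$.

An insertion evaluated at $s=j$ has $\|\cdot\|\geq-j-1\geq-2j$, so
$\|\tau\|\geq-2D$. The prefactor has valuation
\[
 v_1+KM_1-NKM_1+M_1\sum_{i>1}M_i=-v_1-\beta M_1 .
\]
Thus the order of pole along $t_1=1$ is at most $\mathsf k$, and the first
assertion follows as before. After the substitution $t_i=\eta^it$, the
$\sigma_i$ and the prefactor are units at $t=\infty$, and all coefficients of
$\cS$ and $\tau$ are regular there. Hence $\deg Z^K\leq-K\beta$.
\end{proof}

\section{Leading coefficients and exact orders}\label{sec:exact}

In this section we are in case (H), with $S$ and $H$ as in
Theorem~\ref{thm:exact} and $\beta=dH$ for $d$ large. We put $M=K-\beta$ and
$v=\beta(\beta-K)/2$. Then $\Hilb_\beta(S)=\PP^v$ is smooth of its virtual
dimension, and on it $\mu=M-h$, where $h$ is the hyperplane class. The scheme
$\Hilb_0(S)$ is a point, with $\mu=K$.

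\subsection{The part of top weight}
For $F\in\DD$ of weight $k$, let $\GG_\sigma[F]$ be the component of
$\EE_\sigma[F]$ in $H^k(B)$. If $F$ has order $r$, then $\GG_\sigma[F]$ vanishes
for odd $r$ and equals $\sigma^{r/2}\GG_1[F]$ for even $r$. In particular
$\GG_0$ is defined, and it sets $P_r=0$ for $r\geq1$. The functional
$\GG_\sigma$ satisfies \eqref{eq:string}, and by \eqref{eq:lowest}
\begin{equation}\label{eq:gauss}
 \GG_\sigma\bigl[\bigl(\omega^2-K\omega'-\zeta\omega/\sigma\bigr)F
 +\omega\,\sT_1F\bigr]\quad\text{has no negative powers of }\zeta .
\end{equation}
For a power series $f(\zeta)$ put $\sP[f]=\Res f\omega$. Then
$\sL\sP[f]=\sP[f']$ and $\sT_1\int_S\sP[f]=-f'(\zeta)$. Let $\delta$ be a
variable.

\begin{lemma}\label{lem:one-body}
Let $B=\PP^v$, $\mu=M-h$ and $\gamma\in H^2(S,\Z)$. Put
$F=\exp\int_S\gamma\,\sP[\log(1-\zeta/\delta)]$. Then
\[
 \int_B\GG_\sigma[F]=\Bigl(\frac{-\sigma}{\delta^2}\Bigr)^v\kappa(\gamma),\qquad
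 \kappa(\gamma)=[\xi^v]\,(1+\xi)^{2v-\gamma M-1}(1-\xi)^{1+\gamma(\gamma+K)/2}.
\]
\end{lemma}
\begin{proof}
We first compute $\bar\omega(\zeta)=\GG_\sigma[\omega(\zeta)F]/\GG_\sigma[F]$
modulo $H^4(S)\otimes H^*(B)$. Elements of weight above $2v+4$ may be discarded,
so all sums are finite.

Let $A$ be a polynomial in the $P_r$. Apply \eqref{eq:gauss} to the K\"unneth
components of $AF$, and restrict to the diagonal of $S\times S$. The
contribution of $\sT_1A$ is a multiple of $c_2(S)$, so it disappears. Hence the
functional $A\mapsto\GG_\sigma[AF]/\GG_\sigma[F]$ kills the ideal generated by
the coefficients of the negative powers of $\zeta$ in
\[
 \omega^2-K\omega'-\frac{\zeta\omega}{\sigma}+\frac{\gamma\,\omega}{\delta-\zeta},
\]
where $1/(\delta-\zeta)$ is expanded in powers of $\zeta$. These generators
express each $P_{r+1}$ through $P_0,\ldots,P_r$, up to multiples of $\gamma$.
Since $\gamma^2\equiv0$, each $P_r$ is congruent modulo the ideal to a constant,
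which must be its value under the functional. So $\bar\omega$ satisfies the same
equations:
\[
 \bar\omega(\zeta)^2-K\bar\omega'(\zeta)
 -\gamma\,\frac{\bar\omega(\zeta)-\bar\omega(\delta)}{\zeta-\delta}
 \equiv\frac{\zeta\bar\omega(\zeta)-\mu}{\sigma}.
\]
The coefficients of $\bar\omega$ depend on $\delta$ only through multiples of
$\gamma$. Setting $\zeta=\delta$ therefore shows that
$\Omega=\bar\omega(\delta)$ satisfies
\[
 \Omega^2-(K+\gamma)\,\partial_\delta\Omega\equiv(\delta\Omega-\mu)/\sigma .
\]
This equation has a unique solution in negative powers of $\delta$. Define
$U=\delta+O(\delta^{-1})$ and $\xi$ by $\delta=U+\sigma\mu/U$ and
$\xi=\sigma\mu/U^2$. Substitution shows that the solution is
\[
 \Omega\equiv\mu/U+\tfrac12(K+\gamma)\,\partial_\delta\log(1-\xi).
\]
Now $\partial_\delta\log\GG_\sigma[F]=\int_S\gamma(\Omega-\mu/\delta)$, and
$\partial_\mu(\mu/U)=1/(2U-\delta)=\partial_\delta\log U$. Since
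$U/\delta=1/(1+\xi)$, integration from $\delta=\infty$ gives
\[
 \GG_\sigma[F]=(1+\xi)^{-\gamma M}(1-\xi)^{\gamma(\gamma+K)/2},\qquad
 \text{where now }\ \frac{\xi}{(1+\xi)^2}=-\frac{\sigma h}{\delta^2}.
\]
Extracting the coefficient of $h^v$ by Lagrange inversion proves the lemma.
\end{proof}

The next statement is a form of the kernel identity for Calogero operators;
compare \cite{HL}. In it, $\sP_i$ acts on the variable $\zeta_i$, and a second
copy of $\sP_i$ acts on $\zeta_i'$.

\begin{lemma}\label{lem:two-body}
Let $F=\exp\int_S\sP_1\sP_2[\log(1+(\zeta_2-\zeta_1)/\delta)]$. Then
$(\GG_{\sigma_1}\otimes\GG_{\sigma_2})[F]$ depends on $\sigma_1$ and $\sigma_2$
only through $\sigma_1+\sigma_2$.
\end{lemma}
\begin{proof}
For $F=\exp\int_S\sP[f]$, homogeneity in $\sigma$ gives
$2\sigma\partial_\sigma\GG_\sigma[F]=\GG_\sigma[F\int_S\sP[\zeta f']]$. Multiply
\eqref{eq:gauss} by $f'$, take the residue, and integrate over $S$. This yields
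\[
 2\partial_\sigma\GG_\sigma[F]=\GG_\sigma\Bigl[F\int_S\Bigl(
 \sP\sP\Bigl[\frac{f'(\zeta)-f'(\zeta')}{\zeta-\zeta'}\Bigr]
 +K\sP[f'']-\sP[f'^2]\Bigr)\Bigr].
\]
Put $y(\zeta_1,\zeta_2)=1/(\delta+\zeta_2-\zeta_1)$. Apply the formula to the
first index, with $f'=-\sP_2[y]$, and to the second, with $f'=\sP_1[y]$. In both
cases the expression integrated over $S$ is
\[
 -\sP_1\sP_1\sP_2[y(\zeta_1,\zeta_2)y(\zeta_1',\zeta_2)]-K\sP_1\sP_2[y^2]
 -\sP_1\sP_2\sP_2[y(\zeta_1,\zeta_2)y(\zeta_1,\zeta_2')].
\]
So the derivatives with respect to $\sigma_1$ and $\sigma_2$ agree.
\end{proof}

\subsection{Three numerical lemmas}

\begin{lemma}\label{lem:nonzero}
For $d$ large, $\kappa(-NK)\neq0$. Moreover $\kappa(K)=0$ if and only if $K^2=1$
and $H$ is numerically proportional to $K$.
\end{lemma}
\begin{proof}
Let $\gamma$ be $-NK$ or $K$. Then $k=1+\gamma(\gamma+K)/2$ equals
$1+\binom N2K^2$ or $1+K^2$ respectively. Put
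$y=\gamma\beta+\gamma(\gamma-K)/2$ and $n=2v+y$, so that
$\kappa(\gamma)=[\xi^v](1+\xi)^{n-k}(1-\xi)^k$. If $k\leq0$ this is positive,
because $n-k\geq v$ for large $d$.

Let $k\geq1$. The coefficient of $\xi^v\xi'^k$ in the symmetric polynomial
$(1+\xi+\xi'-\xi\xi')^n$ is $\binom nk\kappa(\gamma)$. So $\kappa(\gamma)$ is a
positive multiple of $\pi_k$, where $\pi_j=j!\,[\xi^j](1+\xi)^{n-v}(1-\xi)^v$.
These Krawtchouk polynomials satisfy
\[
 \pi_0=1,\qquad\pi_1=y,\qquad\pi_{j+1}=y\,\pi_j-j(n-j+1)\,\pi_{j-1}.
\]
If $k=1$, then $y=-\gamma M$ is a nonzero multiple of $K^2-d\,KH$. By the Hodge
index theorem, $K^2$ and $KH$ do not both vanish. So $y\neq0$ for large $d$.

Let $k\geq2$, so that $K^2>0$. Since $y=d\,\gamma H+O(1)$ and $n=d^2H^2+O(d)$,
the recursion shows that $\pi_k/(d^2H^2)^{k/2}$ tends to $\mathrm{He}_k(x)$.
Here $\mathrm{He}_k$ is the monic Hermite polynomial and
$x=\gamma H/\sqrt{H^2}$. The number $w=x^2$ is rational, and $w\geq\gamma^2>0$
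by the Hodge index theorem.

Suppose that $\mathrm{He}_k(x)=0$. We argue as Schur \cite{Schur}. Write
$k=2m+\varepsilon$ with $\varepsilon\in\{0,1\}$. The number $w$ is a root of a
monic integer polynomial with odd constant term, so it is an odd integer, and
\[
 \sum_{j=0}^m\binom mj\frac{(-w)^j}{(2j+2\varepsilon-1)!!}=0 .
\]
Let $\varpi$ be a prime factor of $w$. For $j\geq1$, the denominator has
$\varpi$-adic valuation at most $(2j+2\varepsilon-2)/(\varpi-1)$. So the sum is
congruent to $1$ modulo $\varpi$, unless $\varepsilon=1$, $\varpi=3$ and
$9\nmid w$. Hence $w=1$, or $w=3$ and $k$ is odd.

For $\gamma=-NK$ this is impossible, since $k\geq2$ forces $N\geq2$ and
$w\geq4$. For $\gamma=K$ we have $w\geq k-1$, which leaves $(k,w)=(2,1)$ and
$(3,3)$. In this case $y=K\beta$ and $n=\beta^2$, so $y^2=wn$. If $(k,w)=(3,3)$,
then $\pi_3=y(y^2-3n+2)=2y\neq0$. If $(k,w)=(2,1)$, then $\pi_2=y^2-n=0$. By the
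Hodge index theorem, this last case occurs exactly when $K^2=1$ and $H$ is
numerically proportional to $K$.
\end{proof}

\begin{lemma}\label{lem:maxima}
For $d$ large, the maximum defining $\mathsf b$ equals $(\beta-K)(\beta-NK)$ and
is attained only at $(\beta,0,\ldots,0)$. For $N\geq2$, the maximum defining
$\mathsf c$ equals $\beta^2-K^2$ and is attained only at $(\beta,0,\ldots,0)$
and $(0,\beta,0,\ldots,0)$.
\end{lemma}
\begin{proof}
These decompositions are admissible and give the stated values. For any
decomposition put $s_i=H\beta_i/H\beta\in[0,1]$; this vanishes only if
$\beta_i=0$. Choose $C$ with $CH\pm K$ ample. Then
$|K\beta_i|\leq Cs_i\beta^2/d$. The Hodge index theorem gives
$\beta_i^2\leq s_i^2\beta^2$ and
$(\beta_1-\beta_2)^2\leq(s_1-s_2)^2\beta^2$.

The quantity maximized in $\mathsf b$ is
$\beta_1^2-(N+1)K\beta_1+NK^2+\sum_{i>1}v_i$. With $s=1-s_1$, it exceeds the
stated value by at most
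\[
 \beta^2\bigl((1-s)^2-1+s^2/2+O(s/d)\bigr)\leq\beta^2\bigl(-s/2+O(s/d)\bigr).
\]
The quantity maximized in $\mathsf c$ is
$\frac12\bigl(\beta_1^2+\beta_2^2+(\beta_1-\beta_2)^2\bigr)-K^2+\sum_{i>2}v_i$.
With $s=1-s_1-s_2$, it exceeds the stated value by at most
$\beta^2(-s/2-3s_1s_2+O(s/d))$. The implied constants depend only on $S$, $H$
and $N$.
\end{proof}

\begin{lemma}\label{lem:roots}
We have $\Delta_N(q)=\prod_\lambda(1-\lambda^Nq)$, where $\lambda$ runs over the
$2N-2$ solutions $\lambda\neq1$ of $(\lambda(2-\lambda))^N=1$. Each $\lambda$ is
an algebraic unit with $|\lambda|\neq1$. In particular $\Delta_N$ does not
vanish at $1$ or $2^{-N}$. If $12\nmid N$, its roots are simple.
\end{lemma}
\begin{proof}
Write $t_j=\eta t_i$, with $\eta\neq1$ an $N$th root of unity. Then
$1-2t_i+t_it_j$ is the product of the factors $1-\lambda t_i$ over the two
solutions of $\lambda(2-\lambda)=\eta$. This gives the formula and shows that
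$\lambda$ is a unit. If $|\lambda|=1$, then $|2-\lambda|=1$, which forces
$\lambda=1$.

Suppose that two solutions $\lambda\neq\lambda'$ have the same $N$th power. Then
$\lambda'=\eta_1\lambda$ and $2-\lambda'=\eta_2(2-\lambda)$ for $N$th roots of
unity $\eta_1,\eta_2\neq1$. So $\lambda(\eta_2-\eta_1)=2(\eta_2-1)$. Thus
$(\eta_2-\eta_1)/2$ is a nonzero algebraic integer whose conjugates have modulus
at most one. They all have modulus one, so $\eta_2=-\eta_1$ and
$\lambda=1+\eta_1^{-1}$. Now $|1-\eta_1^{-2}|=|\lambda(2-\lambda)|=1$, and
therefore $\eta_1$ has order $12$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:exact}}
Let $q_0$ be $2^{-N}$ or a simple root of $\Delta_N$. By Lemma~\ref{lem:roots},
the point $(t_1,\ldots,t_N)$ formed by the $N$th roots of $q_0$ lies on exactly
one of the divisors in Proposition~\ref{prop:divisors}. The line through this
point and the origin is transverse to that divisor. After renumbering, the
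divisor has local equation $\delta=0$, where
\[
\begin{array}{llll}
\text{in part (a):} & \delta=1-x_1, & \gamma=-NK, & \sigma=\sigma_1;\\
\text{in part (b):} & \delta=1+x_2-x_1, & \gamma=K, & \sigma=\sigma_1+\sigma_2.
\end{array}
\]
We must decide whether the coefficient of $\delta^{\gamma M-2v-\ell}$ in
$\sum_{\bbeta}\Phi_{\bbeta}$ vanishes at our point. By
Proposition~\ref{prop:divisors}, only the decompositions of
Lemma~\ref{lem:maxima} contribute to it. For each of them the prefactor is
$\delta^{\gamma M}$ times a unit $C_{\bbeta}$.

\emph{Step 1: the leading term.} Apply Lemma~\ref{lem:estimate} with all
$\epsilon_i=2$, so that $\|G\|=\nu(f)+k$. To compute the leading term we may
replace $\EE$ by $\bigotimes_i\GG_{\sigma_i}$, and keep only the parts of $\cS$
with $\|\cdot\|=0$ and the parts of the insertions with $\|\cdot\|=-1$. Then
$e^{\cS}$ becomes the element $F$ of Lemma~\ref{lem:one-body} in part (a), and
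that of Lemma~\ref{lem:two-body} in part (b). The $a$th insertion becomes
\[
 -\frac{\rk\alpha_a}{d_a!}\sum_ix_i^{d_a}\,\pp_{i,1}.
\]
By \eqref{eq:string}, multiplication by $-\pp_{i,1}$ acts as $\sigma_i\sL_i$.
The derivation $\sL_i$ kills every $\pp_{j,1}$, and it acts on
$\delta^{\gamma M}F$ as $(\partial\delta/\partial x_i)\,\partial_\delta$. In
part (b), Lemma~\ref{lem:two-body} lets us give the parameter
$\sigma_1+\sigma_2$ to the index carrying $\beta$ and the parameter $0$ to the
other index. This reduces the integral to Lemma~\ref{lem:one-body} with
$\gamma=K$, up to the sign of $\delta$, which does not affect the result. In
both parts the leading term of $\Phi_{\bbeta}$ is therefore
\begin{equation}\label{eq:leading}
 C_{\bbeta}\,(-\sigma)^v\kappa(\gamma)\prod_{a=1}^\ell
 \Bigl(\frac{\rk\alpha_a}{d_a!}\sum_ix_i^{d_a}\sigma_i
 \frac{\partial\delta}{\partial x_i}\Bigr)\cdot
 \partial_\delta^{\ell}\,\delta^{\gamma M-2v}.
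\end{equation}
The last factor is nonzero, since $\gamma M-2v<0$ for large $d$.

\emph{Step 2: part \textup{(a)}.} There is one decomposition, and at our point
$x_1=1$ and $\sigma_1=2/N$. By Lemma~\ref{lem:nonzero}, the coefficient in
\eqref{eq:leading} is nonzero.

\emph{Step 3: part \textup{(b)}.} Here $\lambda=1/t_1$ is one of the numbers in
Lemma~\ref{lem:roots}. We have $x_1=1/(\lambda-1)$, $x_2=x_1-1$ and
$\sigma_i=x_i(1+x_i)/N$. Since $|2-\lambda|=|\lambda|^{-1}$,
\[
 |x_2/x_1|=|2-\lambda|=|\lambda|^{-1},\qquad
 |\sigma_2/\sigma_1|=|(2-\lambda)/\lambda|=|\lambda|^{-2}.
\]
As $|\lambda|\neq1$, neither $\sigma_1+\sigma_2$ nor any of the numbers
$x_2^{d_a}\sigma_2-x_1^{d_a}\sigma_1$ vanishes.

It remains to exclude cancellation between the two decompositions. By
\eqref{eq:Phi}, the ratio of their units $C_{\bbeta}$ is
\[
 \Bigl(\frac{\sigma_2}{\sigma_1}\Bigr)^{v}
 \Bigl(\frac{\Theta_1}{\Theta_2}\Bigr)^{K\beta},\qquad
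 \Theta_i=\frac{\sigma_iR^\vee(x_i)}{\prod_{j\neq i}\phi(x_j-x_i)\phi(x_i-x_j)} .
\]
The quotient $\Theta_1/\Theta_2$ is finite and nonzero at our point, and it does
not depend on $d$. Since $v$ grows quadratically in $d$ and $K\beta$ linearly,
the ratio differs from $-1$ for large $d$. So the leading coefficient vanishes
if and only if $\kappa(K)=0$, and Lemma~\ref{lem:nonzero} finishes the proof.
None of the conditions imposed on $d$ involves the insertions. \qed

\begin{proof}[Proof of Corollary~\ref{cor:consequences}]
On a del Pezzo surface $K\beta_1\leq0$, so $\mathsf a\leq-2K^2$. Under the
hypothesis of (a) there is thus no pole at $q=1$, and (a) follows from
Theorems~\ref{thm:bounds} and~\ref{thm:exact} and Lemma~\ref{lem:roots}. For
(b), the numbers $\lambda=1\pm\sqrt{1-\eta}$ have modulus at most $1+\sqrt2$,
with equality only for $\lambda=1+\sqrt2$ and $\eta=-1$. For even $N$, the point
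$(1+\sqrt2)^{-N}$ is therefore a simple root of $\Delta_N$ and the unique
nonzero pole of $Z$ of smallest modulus. Expand $Z$ in partial fractions.
\end{proof}

\section{Examples and consistency checks}\label{sec:checks}

No proof above depends on this section.

\subsection{A base of dimension one}
Let $N=1$, $\ell=0$ and $\dim B=1$ in case (H). Then $x=q/(1-q)$ and
$\sigma=q/(1-q)^2$. The recursion of Proposition~\ref{prop:E} gives
$\EE_\sigma[1]=1-\frac1{24\sigma}\int_S(K\mu^2+c_2\mu)$, where $c_2=c_2(S)$, and
\[
 \int_B\EE[e^{\cS}]=-\int_{S\times B}\Bigl(\bigl(\tfrac16+\sigma\bigr)\mu^3
 +\Bigl(\tfrac34+\sigma-\frac1{(1-x)^2}\Bigr)K\mu^2
 +\tfrac1{12}K^2\mu+\bigl(\tfrac1{12}+\sigma\bigr)c_2\mu\Bigr).
\]
The coefficient of $q^2$ is $\int(-2\mu^3+3K\mu^2-2c_2\mu)$. This agrees with
the four constants found by toric localization in \cite[Example~10.6]{A}.

For a ruling of $\PP^1\times\PP^1$, the integrals of $\mu^3$, $K\mu^2$, $K^2\mu$
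and $c_2\mu$ are $-36$, $-20$, $-8$ and $-4$, and we obtain \eqref{eq:ruling}.
The exponents $\mathsf a=-20$ and $\mathsf b=12$ are both attained. The degree
is $13$, while Theorem~\ref{thm:bounds} gives the bound $14$.

\subsection{The mixed terms}
Take the same surface and class, with $N=2$. For the decomposition $(\beta,0)$
and $t_1=-t_2=t$, the prefactor times $q^{-K\beta}$ is $t/2+t^2+O(t^3)$, and the
integral in \eqref{eq:Phi} is $2+O(t^2)$. The other decomposition contributes
the same expression with $-t$ in place of $t$. So $Z=4q+O(q^2)$, in agreement
with $\Quot_1\cong\PP^1\times\PP^1$.

\subsection{Small degrees}
Some lower bound on $d$ is needed in Theorem~\ref{thm:exact}. For $S=\PP^2$,
$N=2$ and $d=4$, the maximum $\mathsf c=7$ is attained only at the two
decompositions of Lemma~\ref{lem:maxima}, but
\[
 \kappa(K)=[\xi^{14}](1+\xi)^6(1-\xi)^{10}=0 .
\]
By \eqref{eq:leading}, the series of virtual Euler characteristics has order of
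pole less than $7$ at $q=3\pm2\sqrt2$.

\end{document}
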